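# Sharp mass thresholds for constant NLS ground states on compact metric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cacciapuoti, Dovetta and Serra proved that the constant function is an NLS ground state on a compact metric graph when the mass is small. For every power $2<p\le 6$ we find the optimal universal range of such masses, and for $p<6$ we identify the extremal graphs. At $p=6$ we prove their conjecture that all ground states are constant on graphs with a terminal edge or a cycle covering. On the interval and the circle we classify all ground states. For $p<6$ they are unique at every mass if and only if $p\le(13+\sqrt{57})/4$. The main tool is a Volterra equation, with an explicit kernel, for the period function.

## 1. Introduction

Let $\mathcal G$ be a compact connected metric graph of total length $\ell$, and let $2<p\le6$. A *ground state* of mass $\mu$ is a minimizer of
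$$E(u)=\tfrac12\|u'\|_2^2-\tfrac1p\|u\|_p^p\qquad\text{on }\{u\in H^1(\mathcal G):\|u\|_2^2=\mu\}.$$
Up to a constant phase, which we disregard, a ground state is a positive solution of $u''+u^{p-1}=\lambda u$ with Kirchhoff conditions. Integrating the equation shows that $\lambda>0$. Put
$$\kappa_\mu=\sqrt{\mu/\ell},\qquad \mu_2=\mu_2(\mathcal G,p)=\sup\{\mu:\kappa_\mu\text{ is a ground state}\}.$$

A *bridge* is an edge whose removal disconnects $\mathcal G$; terminal edges count as bridges. Set $N=2$ if $\mathcal G$ has no bridge (equivalently, if it has a cycle covering), and $N=1$ otherwise. A *symmetric necklace* is a chain of pairs of parallel edges, the two edges of each pair having equal length. The circle is an example. Vertices of degree two are ignored.

### Known results

* Ground states exist for every mass if $p<6$. If $p=6$, they exist exactly for $\mu\le\mu_{\mathcal G}$. Here $\mu_{\mathcal G}=\mu_{\mathbb R^+}=\pi\sqrt3/4$ if there is a terminal edge, and $\mu_{\mathcal G}=\mu_{\mathbb R}=\pi\sqrt3/2$ otherwise (Dovetta [D1]).

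* Let $\lambda_2$ be the spectral gap of $\mathcal G$ and $\mu_1=\ell(\lambda_2/(p-2))^{2/(p-2)}$. Cacciapuoti, Dovetta and Serra [CDS] proved that $\kappa_\mu$ is a local minimizer for $\mu<\mu_1$ and is not one for $\mu>\mu_1$, leaving $\mu=\mu_1$ open. They proved $\mu_2>0$, with no estimate. They conjectured that $\mu_2(\mathcal G,6)=\mu_{\mathcal G}$ if $\mathcal G$ has a terminal edge or a cycle covering.

* For $p=4$, the ground states on the circle were identified by Gustafson, Le Coz and Tsai [GLT]. For $p$ close to $6$, ground states are non-unique at some mass (Dovetta [D2]). On the interval and the circle, Dovetta and Guo [DG] recently proved uniqueness at every mass for $p\in(2,2+\varepsilon)$, with $\varepsilon$ unspecified.

* One has $\lambda_2\ge N^2\pi^2/\ell^2$. Equality holds exactly for the interval when $N=1$ (Nicaise, Friedlander; see [F]) and for symmetric necklaces when $N=2$ (Band and Lévy [BL]).

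### New results

Let
$$p_*=\frac{13+\sqrt{57}}4=5.137\ldots$$

**Theorem A.** *There are constants $\gamma_p$, depending only on $p$, with*
$$\gamma_p=1\ \ (2<p\le p_*),\qquad \left(\tfrac34\right)^{\frac{p-p_*}{6-p_*}}\le\gamma_p<1\ \ (p_*<p<6),\qquad \gamma_6=\tfrac34,$$
*such that every compact graph satisfies*
$$\mu_2(\mathcal G,p)\ \ge\ \bar\mu:=\ell\left(\frac{\gamma_pN^2\pi^2}{(p-2)\ell^2}\right)^{\frac2{p-2}}.$$
*Moreover:*

1. *$\kappa_\mu$ is the only ground state for $\mu<\bar\mu$. If $p\le p_*$ or $p=6$, this also holds for $\mu=\bar\mu$.*
2. *For $p<6$, one has $\mu_2=\bar\mu$ if and only if $\mathcal G$ is an interval or a symmetric necklace.*
3. *If $p=6$ and $\mathcal G$ has a terminal edge or a cycle covering, then $\mu_2=\bar\mu=\mu_{\mathcal G}$ and every ground state is constant. In particular the conjecture of [CDS] is true.*

For $p_*<p<6$ we do not have a closed form for $\gamma_p$. Section 4 determines it through the unique positive root of a scalar equation.

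**Theorem B.** *Let $\mathcal G$ be an interval or a circle, and count ground states up to phase and isometries.*

1. *If $p\le p_*$, the ground state is unique for every mass, and $\mu_2=\mu_1$. At $\mu=\mu_1$ the constant is the ground state and is orbitally stable.*
2. *If $p_*<p<6$, the ground state is unique for every $\mu\ne\mu_2$. At $\mu=\mu_2$ there are exactly two ground states, one of them constant.*
3. *If $p_*<p\le6$, then $\mu_2<\mu_1$, and at $\mu=\mu_1$ the constant is not a local minimizer.*

At $p=6$, in the class of graphs not covered by the conjecture, the metric matters.

**Theorem C.** *Let $p=6$.*

1. *For every $\delta\in(0,1)$ there is $\varepsilon>0$ with the following property. Suppose the bridges of $\mathcal G$ have total length at most $\varepsilon\ell$, and removing any one bridge leaves two components of length at least $\delta\ell$. Then $\mu_2=\mu_{\mathbb R}$ and every ground state is constant.*
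2. *If the fraction of the total length carried by one bridge tends to $1$, then $\mu_2\to\mu_{\mathbb R^+}$.*

The proofs rest on Theorem 5, which determines the global shape of the mass curve of the positive Neumann solutions. The number $p_*-1$ has appeared before in a local bifurcation analysis on $\mathbb R\times\mathbb T$ by Yamazaki [Y]. The passage from the interval to graphs uses rearrangements as in [F, AST1]; see also [SVV].

Throughout,
$$a=\frac2{p-2}\ge\frac12,\qquad a_*=\frac2{p_*-2}=\frac{\sqrt{57}-5}4=0.637\ldots$$
Thus $a_*$ is the positive root of $2a^2+5a-4$.

## 2. The period function

Let $V(U)=U^2-\frac2pU^p$ for $U>0$, and $h_0=\max V=1/(a+1)$. The nonconstant positive periodic solutions of $U''+U^{p-1}=U$ satisfy $U'^2=V(U)-h$ with $0<h<h_0$. Write $h=h_0e^{-t}$, and let a dot denote $d/dt$. The half-period is
$$T(t)=\int_{\{V>h\}}(V(U)-h)^{-1/2}\,dU .$$

Let $\Phi$ be the inverse of the analytic diffeomorphism $U\mapsto\operatorname{sgn}(U-1)\sqrt{h_0-V(U)}$. Then
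$$T=\int_{-\pi/2}^{\pi/2}\Phi'\big(\sqrt{h_0-h}\,\sin\theta\big)\,d\theta.$$
This is even and analytic in $\sqrt{h_0-h}$. Hence $T$ is smooth on $[0,\infty)$, with $T(0)=\pi/\sqrt{p-2}$.

Define
$$L(x)=\coth x-\frac1x,\qquad J(x)=\frac1x-\frac1{\sinh x}=L(x)-L(x/2),$$
$$k(t)=1+\frac12\left[L\Big(\frac t2\Big)+L\Big(\frac t{2a}\Big)+J\Big(\frac t{2(a+1)}\Big)\right].$$

**Lemma 1.** *For $t\ge0$,*
$$t\,\dot T(t)=\int_0^tk'(r)\,T(t-r)\,dr.\tag{1}$$

*Proof.* For $z>0$, Tonelli's theorem gives
$$\widehat T(z):=\int_0^\infty e^{-zt}T\,dt=h_0^{-z}B(z,\tfrac12)\int_{\{V>0\}}V^{z-1/2}\,dU.$$
Substituting $s=\frac a{a+1}U^{2/a}$, the last integral becomes $\frac a2\left(\frac{a+1}a\right)^{az}B(az,z+\frac12)$. Therefore
$$\widehat T(z)=\frac{a\sqrt\pi}2\left(\frac{(a+1)^{a+1}}{a^a}\right)^z\frac{\Gamma(z)\Gamma(az)}{\Gamma((a+1)z+\frac12)}.$$
With $\psi=\Gamma'/\Gamma$, we obtain
$$-\frac{\widehat T'}{\widehat T}=[\log z-\psi(z)]+a[\log (az)-\psi(az)]+(a+1)\big[\psi\big((a+1)z+\tfrac12\big)-\log((a+1)z)\big].$$
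The classical integral formulas for $\psi$ read
$$\log z-\psi(z)=\frac12\int_0^\infty e^{-zt}\big(1+L(t/2)\big)dt,\qquad \psi(z+\tfrac12)-\log z=\frac12\int_0^\infty e^{-zt}J(t/2)\,dt.$$
So $-\widehat T'=\widehat k\,\widehat T$. By uniqueness of Laplace transforms, $tT=k*T$. Differentiating and using $k(0)=1$ gives (1). ∎

Identities of the form $tT=k*T$ are familiar from the theory of infinitely divisible laws.

**Lemma 2.** *Let*
$$k_1=k'(0)=\frac1{12}\Big(1+\frac1a+\frac1{2(a+1)}\Big)=\frac{2a^2+5a+2}{24a(a+1)}.$$

*(a) $0<k'\le k_1\le\frac5{18}$ on $[0,\infty)$.*

*(b) If $a\le2$, then $-k''(t)\le k_1^2\min(t,1)$.*

*(c) If $a\ge2$, then $k_1\le\frac5{36}$, and $k'\ge\frac1{15}$ on $[0,2]$.*

*Proof.* Put $Z(x)=x^2/\sinh^2x$ and $r=t/(2a+2)$. Since $Z$ is decreasing, for $t>0$ we have
$$t^2k'(t)=(a+1)Z(r)\cosh r-Z(t/2)-aZ(t/(2a))>0.$$
Next,
$$L(x)=\int_0^\infty\frac{2\sin x\xi}{e^{\pi\xi}-1}\,d\xi,\qquad J(x)=\int_0^\infty\frac{2\sin x\xi}{e^{\pi\xi}+1}\,d\xi.\tag{2}$$
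So $k'$ is the cosine transform of a positive measure. It follows that $k'\le k_1$ and $-k''(t)\le k_3t$, where
$$k_3=-k'''(0)=\frac1{120}\Big(1+\frac1{a^3}+\frac7{8(a+1)^3}\Big).$$
Since $k_1$ decreases in $a$, we get (a) and the first part of (c). For $a\ge2$, termwise comparison gives $k_3\le k_1/10$. Hence $k'\ge\frac45k_1\ge\frac1{15}$ on $[0,2]$.

Now let $a\le2$ and put $\eta=a/(a+1)^2\in[\frac29,\frac14]$. Then $k_1=\frac p{24}(1+\frac\eta2)$, and
$$\frac{k_3}{k_1^2}=\frac{3p}5\cdot\frac{1-3\eta+\frac78\eta^3}{(1+\eta/2)^2}\le1.$$
Indeed, the expression increases in $p$, decreases in $\eta$, and equals $1$ at $(p,\eta)=(6,\frac29)$. Thus $-k''\le k_1^2t$.

Expanding (2) in a geometric series gives
$$-L''(x)=\sum_{n\ge1}\frac{4\cos^3\theta_n\sin3\theta_n}{(n\pi)^3},\qquad\theta_n=\arctan\frac x{n\pi}.$$
The function $\cos^3\theta\sin3\theta$ has derivative $3\cos^2\theta\cos4\theta$, so its maximum on $[0,\pi/2]$ is $\cos^4(\pi/8)$. Hence
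$$-L''\le C_0:=(\tfrac32+\sqrt2)\,\zeta(3)/\pi^3<0.113.$$
Also $L''\le0$ on $[0,\infty)$, which is Lazarević's inequality $\sinh^3x\ge x^3\cosh x$. (It holds because $\sinh x\,(\cosh x)^{-1/3}$ has derivative $\frac23\cosh^{2/3}x+\frac13\cosh^{-4/3}x\ge1$.) Therefore $-J''\le-L''\le C_0$, and
$$-k''\le\frac{C_0}8\Big(1+\frac1{a^2}+\frac1{(a+1)^2}\Big)=18C_0\Big(\frac{1-\eta}{1+\eta/2}\Big)^2k_1^2\le18\cdot0.113\cdot0.49\,k_1^2<k_1^2.\qquad∎$$

By (1), $\dot T(0)=k_1T(0)$ and $\dot T>0$. This recovers the known monotonicity of the period [Ya, BDL]. Moreover $t\dot T\ge T(0)(k(t)-1)$, so $T\to\infty$.

We need finer information. Set
$$w=T/\dot T,\qquad w_0=w(0)=1/k_1\ge\tfrac{18}5,\qquad y=w-w_0.$$
For a function $f$, define
$$\langle f\rangle(t)=\frac1{T(t)}\Big(T(0)f(t)+\int_0^tf(t-r)\dot T(r)\,dr\Big).$$
This is an average of $f$ over $[0,t]$ with respect to a probability measure. Put $m=\langle k'\rangle\in(0,k_1]$.

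Differentiating (1) gives $\frac d{dt}(t\dot T)=mT$. This is equivalent to the Riccati equation
$$t\dot w=t+w-mw^2.\tag{3}$$
Differentiating the definition of $mT$ gives $\dot m=\langle k''\rangle+(k_1-m)/w$. Differentiating (3) therefore yields
$$t\ddot w=1-2mw\dot w-\langle k''\rangle w^2-(k_1-m)w.\tag{4}$$
Since $k''(0)=0$, setting $t=0$ gives $\dot w(0)=\frac12$.

The next bound is modelled on the Amos-type bounds for ratios of Bessel functions, which correspond to constant $m$.

**Lemma 3.** *For $t>0$ we have $y>0$ and $t\le y(2+k_1y)$.*

*Proof.* Let $\underline w=\sqrt{w_0^2+w_0t}$. By concavity,
$$t\dot{\underline w}\le\underline w-w_0=t+\underline w-k_1\underline w^2.$$
By (3), the difference $D=w-\underline w$ satisfies $t\dot D\ge D\,(1-k_1(w+\underline w))$. Since $k_1(w+\underline w)>1$, we have $\dot D>0$ wherever $D<0$. As $D(0)=0$, it follows that $w\ge\underline w$, which is the claim. ∎

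**Lemma 4.** *If $a\le2$, then $\dot y<\frac35(1+y)$ on $[0,\infty)$.*

*Proof.* The inequality holds at $0$. Suppose it first fails at $t>0$. Evaluate all quantities at that time, and put
$$\nu=\dot y=\tfrac35(1+y),\qquad W=k_1w=1+k_1y,\qquad q=mw>0,\qquad\tau=\min(t,1).$$
At a first contact, $\ddot y\ge\frac35\nu$. Equation (3), and integration of $\dot y\le\frac35(1+y)$ over $[0,t]$, give
$$q=1-\frac{t(\nu-1)}w,\qquad t\ge\tfrac53\log(1+y)\ge\frac y\nu.\tag{5}$$
By (4) and Lemma 2(b), $\frac35t\nu+(2\nu-1)q\le1-W+\tau W^2$. Since $\tau\le1\le W$, this implies
$$\tfrac35t\nu+(2\nu-1)q\ \le\ \tau(W^2-W+1)=\tau(1+k_1Wy).\tag{6}$$
We derive a contradiction in four cases, using $k_1\le\frac5{18}$ and $w_0\ge\frac{18}5$.

*Case 1: $y\le\frac23$.* Here $\nu\le1$, $q\ge1$, $W\le\frac65$ and $k_1W\le\frac13$. So (6) gives
$$\tfrac15+\tfrac65y\le\tau\big(1+\tfrac y3-\tfrac9{25}(1+y)\big)\le\tfrac{16}{25}\tau.$$
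But $\tau\le1$, and $\tau\le\frac{11}5y$ by Lemma 3. So the left side is at least $(\frac15+\frac6{11})\tau>\frac{16}{25}\tau$.

*Case 2: $\frac23<y\le1$.* Here $1<\nu\le\frac65$. By (5), the left side of (6) equals
$$2\nu-1+t\Big(\tfrac35\nu-\frac{(2\nu-1)(\nu-1)}w\Big)\ge1+\frac t2\ge1+\frac5{12}y.$$
This contradicts (6), because $k_1W\le\frac5{18}\cdot\frac{23}{18}<\frac5{12}$.

*Case 3: $y>1$ and $W\le\frac{14}5$.* Here $0<q<1$, and
$$\tfrac35t\nu>\tfrac35t(\nu-1)=\tfrac35w(1-q)\ge\tfrac{54}{25}W(1-q).$$
So the left side of (6) exceeds a convex combination of $\frac{54}{25}W$ and $2\nu-1$. It suffices to show that both numbers are at least $W^2-W+1$.

For the first number, this holds at $W=1$ and at $W=\frac{14}5$, hence in between.

For the second, we need $y(\frac65-k_1W)\ge\frac45$. If $y\ge2$, this follows from $k_1W\le\frac79$. If $1\le y\le2$, the left side is at least $y(\frac65-\frac5{18}-\frac{25}{324}y)$. This function is concave and exceeds $\frac45$ at both endpoints.

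*Case 4: $W>\frac{14}5$.* Here $y>\frac95w_0\ge6.48>e^2-1$, so $t>\frac{10}3$ by (5). Then
$$t(\nu-1)>2y-\tfrac43>y+w_0=w,$$
which gives $q<0$. ∎

## 3. The mass curve

Let $U_t:[0,T]\to(0,\infty)$ be the decreasing half of the periodic orbit with parameter $t$. The nonconstant positive decreasing Neumann solutions of $u''+u^{p-1}=\lambda u$ on $[0,1]$ are exactly
$$u_t(x)=T^aU_t(Tx),\qquad\lambda=T^2,\qquad t>0.$$
Let $\mathcal M(t)=\|u_t\|_2^2$. As $t\to0$, $u_t$ tends in $C^1$ to the constant of mass $\mathcal M(0)=T(0)^{2a}=\mu_1([0,1],p)$.

**Theorem 5.**

1. *If $p\le p_*$, then $\dot{\mathcal M}>0$ on $(0,\infty)$.*
2. *If $p_*<p<6$, there is $t_f>0$ such that $\dot{\mathcal M}<0$ on $(0,t_f)$ and $\dot{\mathcal M}>0$ on $(t_f,\infty)$.*
3. *If $p=6$, then $\dot{\mathcal M}<0$ on $(0,\infty)$.*

*For $p<6$, $\mathcal M(t)\to\infty$ as $t\to\infty$.*

*Proof.* Let $K,M,P$ be the integrals of $U_t'^2,\ U_t^2,\ U_t^p$ over $[0,T]$. The equation and its first integral give $K+M=P$ and $K=M-\frac2pP-hT$. Hence
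$$M=(2a+1)K+e^{-t}T.$$
Since $K=\int_{\{V>h\}}\sqrt{V-h}\,dU$, we have $K(0)=0$ and $\dot K=hT/2$.

Define $R$ by $K=e^{-t}TR/(2a+2)$. Then
$$R(0)=0,\qquad\dot R=1+(1-1/w)R.\tag{7}$$
Since $\frac35\le1-1/w\le1$,
$$t\le\tfrac53(e^{3t/5}-1)\le R\le e^t-1.\tag{8}$$

Now $\mathcal M=T^{2a-1}M$, which tends to infinity if $a>\frac12$. Using $\dot M=e^{-t}T\big(\frac1w-\frac1{2a+2}\big)$, we find
$$\dot{\mathcal M}=\frac{e^{-t}T^{2a}}{2(a+1)w}\,F,\qquad F=c+bR-w,\qquad c=4a(a+1),\quad b=4a^2-1.$$
The value $F(0)=c-w_0$ has the sign of $2a^2+5a-4$, that is, the sign of $a-a_*$.

*The case $a=\frac12$.* Here $F=3-w<0$.

*The case $a>2$.* By Lemma 3, $\dot T\le k_1T$. Lemma 2(c) then gives $T(t-r)/T(t)\ge1-k_1r\ge\frac{13}{18}$ for $r\le\min(t,2)$. By (1),
$$t/w\ge\tfrac{13}{270}\min(t,2).$$
Thus $w<24\max(1,t/2)\le24+15t\le c+bR$, and $F>0$.

*The case $a_*\le a\le2$.* Here $c\ge w_0$ and $b\ge4a_*^2-1=7-10a_*>\frac35$. Lemma 4 and (8) give $y\le e^{3t/5}-1\le\frac35R$. Hence $F\ge bR-y>0$ for $t>0$.

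*The case $\frac12<a<a_*$.* Since $F(0)<0$ and $\mathcal M\to\infty$, the function $F$ has a zero. It suffices to prove that $\dot F>0$ at every zero.

Write $F=b(1+R)-(y+\beta)$, with $\beta=w_0-4a-1$. Then
$$\beta-\frac35=\frac{4(2a-1)(4-2a-5a^2)}{5(2a^2+5a+2)}>0.$$
At a zero of $F$, equation (7) gives
$$\dot F=(y+\beta)\Big(1-\frac R{(1+R)w}\Big)-\dot y.$$
By (8) and Lemma 3,
$$\frac R{1+R}\le1-e^{-t}\le\frac t{1+t/2}\le\frac{y(2+\frac5{18}y)}{1+y}.$$
Using Lemma 4, we conclude that
$$\dot F>y\left[\frac25-\frac{(y+\frac35)(2+\frac5{18}y)}{(1+y)(\frac{18}5+y)}\right]=\frac{y\,(55y^2-147y+108)}{450(1+y)(\frac{18}5+y)}>0,$$
because $147^2<4\cdot55\cdot108$. ∎

## 4. Ground states on the interval and the circle

### Normalization and rearrangement

The scaling $u\mapsto\ell^{-a}u(\cdot/\ell)$ maps ground states to ground states and multiplies masses by $\ell^{1-2a}$. From now on we assume $\ell=1$.

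For $\|v\|_2=1$, put
$$X(v)=\|v'\|_2^2,\qquad Y(v)=\tfrac2p(\|v\|_p^p-1)\ge0.$$
Then
$$E(\sqrt\mu\,v)-E(\kappa_\mu)=\tfrac\mu2\big(X(v)-\mu^{1/a}Y(v)\big).\tag{9}$$
Thus $\mu_2^{1/a}=\inf_{Y>0}X/Y$. The constant is a ground state exactly when $\mu\le\mu_2$, and it is the only one when $\mu<\mu_2$. We call $v>0$ a *profile* at mass $\mu$ if $\sqrt\mu\,v$ is a ground state of mass $\mu$.

Let $v$ be a nonconstant profile on a graph, and let $v^*\in H^1(0,1)$ be its decreasing rearrangement [AST1]. Then $Y(v^*)=Y(v)$.

Since $v$ is analytic on each closed edge, all but finitely many $s\in(\min v,\max v)$ have a finite number $n(s)$ of preimages, none of which is a vertex or a critical point. At such a level, $1/|v^{*\prime}|=\sum_{v=s}1/|v'|$. The coarea formula and the Cauchy–Schwarz inequality give
$$X(v)=\int\sum_{v=s}|v'|\,ds\ \ge\ \int_0^1n(v^*)^2\,|v^{*\prime}|^2\,dx.\tag{10}$$

If $n(s)=1$, the preimage of $s$ separates $\{v>s\}$ from $\{v<s\}$, so it lies on a bridge. Consequently
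$$X(v)\ge N^2X(v^*).\tag{11}$$
Equality in (11) forces, for almost every $s$, that $n(s)=N$ and that $|v'|=N|v^{*\prime}|$ at each preimage.

Conversely, on an interval or a symmetric necklace, let $\rho$ be $N$ times the distance from one end of the chain. Then $\rho:\mathcal G\to[0,1]$ preserves measure and $|\rho'|=N$. Hence
$$X(f\circ\rho)=N^2X(f),\qquad Y(f\circ\rho)=Y(f).\tag{12}$$

### Proof of Theorem B

A nonconstant profile on $[0,1]$ consists of $n\ge1$ half-periods. By (10) and minimality, $n=1$. So, up to reflection, every ground state is either constant or some $u_t$.

Let $v_t=u_t/\sqrt{\mathcal M(t)}$, and write $X(t),Y(t)$ for $X(v_t),Y(v_t)$. Both vanish at $t=0$, and
$$X(t)=\frac{T^2K}M=\frac{T^2R}{2a+2+(2a+1)R}.$$
Since $\dot T>0$ and $\dot R>0$, we have $\dot X>0$.

For $t>0$ the curve $v_t$ is smooth and lies on the unit $L^2$-sphere. On that sphere, $v_t$ is a critical point of $X-\mathcal M(t)^{1/a}Y$. Therefore
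$$\dot X=\mathcal M^{1/a}\,\dot Y.\tag{13}$$
In particular $Y$ is positive and increasing for $t>0$.

Put $\Delta=X-\mathcal M^{1/a}Y$. By (9), $\Delta(t)$ has the sign of $E(u_t)-E(\kappa_{\mathcal M(t)})$. By (13),
$$\Delta(0)=0,\qquad\dot\Delta=-Y\,\frac d{dt}\mathcal M^{1/a}.$$
Theorem 5 now gives three cases.

* If $p\le p_*$, then $\Delta<0$ on $(0,\infty)$. Set $t_c=0$.
* If $p_*<p<6$, then $\Delta$ increases on $(0,t_f)$ and then decreases to $-\infty$. It has a unique positive zero $t_c$, and $t_c>t_f$.
* If $p=6$, then $\Delta>0$ on $(0,\infty)$.

For $p<6$, it follows that $u_t$ can be a ground state only if $t\ge t_c$, and it has lower energy than the constant exactly when $t>t_c$. Moreover, $\mathcal M$ is an increasing bijection from $[t_c,\infty)$ onto $[\mathcal M(t_c),\infty)$. Since ground states exist for every mass,
$$\mu_2([0,1],p)=\mathcal M(t_c).\tag{14}$$
The ground state is the constant below this mass and a unique $u_t$ above it. At this mass the ground states are the constant and, if $t_c>0$, also $u_{t_c}$. This proves the counting statements in parts 1 and 2.

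For $p=6$, no $u_t$ is a ground state. By the existence theorem of [D1],
$$\mu_2([0,1],6)=\mu_{\mathbb R^+},\quad\text{and the constant is the only ground state at this mass.}\tag{15}$$

If $p>p_*$, then $\mathcal M(t)<\mu_1$ for small $t>0$. Integrating (13) gives $X(t)<\mu_1^{1/a}Y(t)$ for such $t$. Since $v_t\to1$ in $H^1$, part 3 follows from (9).

On the circle, a nonconstant profile $v$ consists of $n$ full periods. Comparing $v$ with $v^*\circ\rho$ by (10) and (12) gives $n=1$, so $v$ is a rotation of $v^*\circ\rho$. By (11) and (12), the profiles at mass $\mu$ are therefore exactly the rotations of $f\circ\rho$, where $f$ is a profile on $[0,1]$ at mass $2^{-2a}\mu$. The threshold $\mu_1$ scales by the same factor, and (12) transfers the test functions used for part 3. So all the statements above hold on the circle.

Finally, for $p<6$ minimizing sequences are precompact in $H^1$, and the flow is globally well posed and conserves mass and energy [CDS, §3.3]. By the argument of Cazenave and Lions [CL], the set of ground states is orbitally stable. For $p\le p_*$ and $\mu=\mu_1$, this set is the phase orbit of the constant. ∎

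### The constants $\gamma_p$

Define $\gamma_p$ by
$$\mu_2([0,1],p)=\Big(\frac{\gamma_p\pi^2}{p-2}\Big)^a.$$
For $p<6$ it is determined by (14). We have proved that $\gamma_p=1$ for $p\le p_*$, that $\gamma_p<1$ for $p>p_*$, and that $\gamma_6=\frac34$.

For fixed $v$ with $\|v\|_2=1$, Taylor's formula gives
$$G_p(v):=\frac{Y(v)}{p-2}=\frac12\int_0^1\!\!\int_1^{|v|^2}(|v|^2-s)\,s^{p/2-2}\,ds\,dx.$$
This is an integral of $s^{p/2-2}$ against a positive measure, so it is log-convex in $p$. For $p_*<p<6$ and $\theta=(p-p_*)/(6-p_*)$, we get
$$G_p\le G_{p_*}^{1-\theta}G_6^\theta\le(4/3)^\theta X/\pi^2.$$
Since $\gamma_p\pi^2=\inf X/G_p$, this proves $\gamma_p\ge(3/4)^\theta$.

## 5. Proof of Theorem A

A profile $v$ at mass $\bar\mu$ exists, because for $p=6$ we have $\bar\mu=N\mu_{\mathbb R^+}\le\mu_{\mathcal G}$. By (9) and (11),
$$0\ge X(v)-\bar\mu^{1/a}Y(v)\ge N^2\Big(X(v^*)-\frac{\gamma_p\pi^2}{p-2}Y(v^*)\Big)\ge0.\tag{16}$$
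So equality holds throughout. Hence $\mu_2\ge\bar\mu$, and $v^*$ is a profile on $[0,1]$ at mass $\mu_2([0,1],p)$. If $p\le p_*$ or $p=6$, Section 4 shows that $v^*$ is constant, and so is $v$. This proves part 1.

Part 3 follows, because $N\mu_{\mathbb R^+}=\mu_{\mathcal G}$ for the graphs considered there.

For part 2 we use an elementary expansion. Suppose $v_j\ge0$ are nonconstant, $\|v_j\|_2=1$, and $v_j\to1$ uniformly. Put $e_j=\|v_j-1\|_2$ and $\phi_j=(v_j-1)/e_j$. The mass constraint and Taylor's formula give
$$\int\phi_j=-e_j/2\to0,\qquad Y(v_j)=(p-2+o(1))\,e_j^2.\tag{17}$$

Let $p<6$. On an interval or a symmetric necklace, (12) gives $\mu_2\le\bar\mu$, so equality holds. Conversely, assume $\mu_2=\bar\mu$. By the equality cases in [F, BL], it suffices to show that $\lambda_2\le N^2\pi^2$.

If $\mu_2=\mu_1$, then $\lambda_2=\gamma_pN^2\pi^2\le N^2\pi^2$, as required.

Suppose instead that $\mu_2<\mu_1$. Take profiles $v_j$ at masses decreasing to $\mu_2$. They are nonconstant, and they are bounded in $H^1$ by the subcritical Gagliardo–Nirenberg inequality. A subsequence converges weakly and uniformly, and by (9) its limit $v$ is a profile at mass $\mu_2$. If $v\equiv1$, then (17) gives
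$$\lambda_2\le\liminf\|\phi_j'\|_2^2\le(p-2)\mu_2^{1/a},$$
which contradicts $\mu_2<\mu_1$. So $v$ is nonconstant.

By (16), equality holds in (11), and $v^*=v_t$ for some $t>0$. In particular $v^{*\prime}<0$ on $(0,1)$, and $v$ is constant on no edge. The map $\rho=(v^*)^{-1}\circ v$ is continuous, preserves measure, and is $C^1$ outside a finite set. Equality in (11) gives $|\rho'|=N$ almost everywhere. Thus $\cos(\pi\rho)\in H^1(\mathcal G)$ has mean zero and Rayleigh quotient $N^2\pi^2$. ∎

## 6. Proof of Theorem C

*Part 1.* The hypotheses exclude terminal edges, so ground states exist exactly for $\mu\le\mu_{\mathbb R}$. By (9), it suffices to show that those of mass $\mu_{\mathbb R}$ are constant.

Suppose not. Then there are graphs satisfying the hypotheses with $\varepsilon_j\to0$, carrying nonconstant profiles $v_j$ at mass $\mu_{\mathbb R}$. Let $f_j=v_j^*$.

A regular level $s$ with a single preimage is attained on a bridge, and then $|\{v_j>s\}|\ge\delta$. By equimeasurability, the set $S_j$ on which $f_j$ takes such values satisfies $S_j\subset[\delta,1]$ and $|S_j|\le\varepsilon_j$. Let $\omega_j=1$ on $S_j$ and $\omega_j=4$ elsewhere. By (9) and (10),
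$$\int_0^1\omega_j|f_j'|^2\le\mu_{\mathbb R}^2Y(f_j)=\frac{\pi^2}4\big(\|f_j\|_6^6-1\big).\tag{18}$$

*Step 1: $f_j$ is bounded in $H^1$.* Below, $C$ depends only on $\delta$. For $d\in\{\delta,\delta/2\}$, choose smooth functions with $\chi^2+\tilde\chi^2=1$, $\chi=1$ on $[0,d/2]$ and $\chi=0$ on $[d,1]$. Put
$$g_j=\chi f_j,\qquad r_j(d)=\int_{d/2}^1f_j^2.$$
By monotonicity, $f_j^2\le2/d$ on $[d/2,1]$. Together with the identity
$$|(\chi f)'|^2+|(\tilde\chi f)'|^2=|f'|^2+(\chi'^2+\tilde\chi'^2)f^2,$$
this gives
$$\|g_j'\|_2^2\le\int_0^d|f_j'|^2+Cr_j(d),\qquad\|f_j\|_6^6\le\|g_j\|_6^6+Cr_j(d).$$
The sharp Gagliardo–Nirenberg inequality on the half-line is $\|g\|_6^6\le\frac{16}{\pi^2}\|g\|_2^4\|g'\|_2^2$ (see [AST2]). Inserting these bounds in (18) yields
$$4\big(1-\|g_j\|_2^4\big)\|g_j'\|_2^2+\frac{\pi^2}4\le Cr_j(d).$$
Taking $d=\delta$ gives $r_j(\delta)\ge c_0>0$. Taking $d=\delta/2$, we have $\|g_j\|_2^2\le1-r_j(\delta)\le1-c_0$, so $\|g_j'\|_2$ is bounded. Hence $\|f_j\|_6$ is bounded, and by (18) so is $\|f_j'\|_2$.

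*Step 2: the limit.* Along a subsequence, $f_j\to f$ uniformly and weakly in $H^1$. Since $|S_j|\to0$, also $\mathbf 1_{S_j^c}f_j'\rightharpoonup f'$ in $L^2$. So (18) gives $X(f)\le\mu_{\mathbb R^+}^2Y(f)$, and (15) forces $f\equiv1$.

Define $\phi_j$ from $f_j$ as in (17). Then (18) gives
$$\int_0^1\omega_j|\phi_j'|^2\le3\pi^2+o(1).$$
The same compactness argument produces a function $\phi$ with mean zero, $\|\phi\|_2=1$ and $4\|\phi'\|_2^2\le3\pi^2$. This contradicts the Poincaré inequality $\|\phi'\|_2^2\ge\pi^2$.

*Part 2.* Theorem A gives $\mu_2\ge\mu_{\mathbb R^+}$. Fix $\mu>\mu_{\mathbb R^+}$. By (15) there is $f\in H^1(0,1)$ with $\|f\|_2=1$ and $X(f)<\mu^2Y(f)$.

Let $\ell_1,\ell_2$ be the lengths of the two components joined by the long bridge, and identify the bridge with $[\ell_1,1-\ell_2]$. Restrict $f$ to the bridge, extend it continuously by constants to the two components, and normalize in $L^2$. As $\ell_1+\ell_2\to0$, the values of $X$ and $Y$ converge to $X(f)$ and $Y(f)$. By (9), eventually $\mu_2<\mu$. ∎
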